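\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}

\title{An elementary proof of the one-particle quantum energy inequality in integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostelmann, Cadamuro and Mandrysch showed that the growth of the two-particle form factor of the energy density decides whether an integrable model obeys a quantum energy inequality (QEI) at one-particle level. We give a short proof of their theorem, for arbitrary particle species, masses and bound states. The mean value theorem bounds the unsmeared energy density below in terms of the energy spread of the state, and Plancherel's formula turns this bound into the QEI. The argument gives an explicit constant and does not use parity covariance. The failure of the QEI for faster growth is shown by boosting two wave packets of fixed shape.
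\end{abstract}

\section{Introduction}

In quantum field theory, the energy density at a point has expectation values that are unbounded below. A quantum energy inequality (QEI) states that averaging in time restores a lower bound,
\begin{equation}\label{eq:intro}
 \langle\varphi,T^{00}(g^2)\varphi\rangle\ge -c_g\|\varphi\|^2,
 \qquad T^{00}(g^2)=\int dt\,g(t)^2\,T^{00}(t,0),
\end{equation}
with $c_g$ independent of the vector $\varphi$. Such bounds are well understood for free fields; see \cite{Few12} for a review. With interaction, they are known in a few 1+1-dimensional cases, including the massive Ising model \cite{BCF13} and the sine-Gordon model with an adiabatic cutoff \cite{FC22}.

Many more models become accessible if $\varphi$ is restricted to one-particle states. Bostelmann and Cadamuro \cite{BC16} treated integrable models of a single scalar particle. Bostelmann, Cadamuro and Mandrysch \cite[Theorem~5.1]{BCM23} then obtained the general result: for a parity-covariant stress-energy tensor, \eqref{eq:intro} holds at one-particle level if the form factor grows at most like $ce^{|\theta|}$ with $c<\frac14$, and fails if it grows at least like $ce^{|\theta|}$ with $c>\frac14$. This theorem is the subject of the present article. We do not revisit the separate result of \cite{BCM23} on constant scattering functions. Numerical results for two-particle states can be found in \cite{Man24}.

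To our knowledge, the only proof of the QEI in this theorem is that of \cite{BC16} and its matrix version in \cite{BCM23}. It splits the wave function into even and odd parts and builds a positive comparison kernel from operator square roots. The difference of the two kernels is then shown to be Hilbert--Schmidt. This takes analytic perturbation theory for the square roots, a cancellation to second order on the diagonal, and separate estimates in three regions.

None of these steps is needed here. We write the smeared energy density as an integral, over an energy $\nu$, of the unsmeared energy density in states concentrated near $\nu$. For each $\nu$ we replace the kernel by its values at two rapidities $\pm\lambda$ of approximately that energy. What remains is a $2\times2$ block matrix, which is visibly positive, and a first-derivative bound controls the error. Since parity plays no role, we also obtain the QEI for parity-breaking stress-energy tensors, which was left open in \cite[Sec.~8]{BCM23}.

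Several ingredients are borrowed. The use of Plancherel's formula for $g^2$ goes back to Fewster and Eveson \cite{FE98} and also appears in \cite{BC16,BCM23}. Freezing a symbol at the frequency of integration is the idea of Friedrichs' symmetrization \cite{Fri70}, a standard route to the sharp G\aa{}rding inequality for systems \cite{LN66}. The kinship of QEIs with G\aa{}rding inequalities was pointed out in \cite{EFV05,BF09}. Test states made of two opposite wave packets come from \cite[Proposition~4.2]{BC16}. Our proofs, however, rely only on elementary real, complex and Fourier analysis.

Section~\ref{sec:prelim} describes the setting. Section~\ref{sec:qei} states and proves the theorem. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Let $\K$ be a finite-dimensional Hilbert space with inner product $(\cdot,\cdot)$, linear in the second entry. The mass operator $M$ on $\K$ is strictly positive, with spectrum $\mathfrak M$ and spectral projections $E_m$. One-particle vectors are functions of rapidity in $L^2(\R,\K)$, with norm $\|\cdot\|_2$. The smooth ones of compact support form the subspace $\D$. The momentum at rapidity $\theta$ is $p(\theta)=M(\ch\theta,\sh\theta)$. We write $\mathcal S_\R(\R)$ for the real Schwartz functions, and $\tilde g(p)=\int dt\,g(t)e^{ipt}$.

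\subsection{The energy density at one-particle level}

As in \cite[Sec.~5]{BCM23}, the stress-energy tensor is taken to be diagonal in mass. This means that the kernel of $T^{\mu\nu}(0)$ between rapidities $\theta$ and $\eta$ is an operator on $\K$ commuting with $M$. The kernel is symmetric in $\mu,\nu$, and by the continuity equation it is orthogonal to $p(\theta)-p(\eta)$. Hence it equals $n^\mu n^\nu$ times its Minkowski trace, where $n=(\ch\frac{\theta+\eta}2,\sh\frac{\theta+\eta}2)$. The trace is boost invariant, and we denote it by $\frac{M^2}{2\pi}A(\eta-\theta)$. In the notation of \cite{BCM23}, $A(\zeta)=\hat F(\zeta+i\pi)$.

Setting
\begin{equation}\label{eq:k}
 k(\theta,\eta):=\ch^2\tfrac{\theta+\eta}{2}\,A(\eta-\theta),
\end{equation}
the quadratic form to be studied is, for $\varphi\in\D$ and $g\in\mathcal S_\R(\R)$,
\begin{equation}\label{eq:T}
 \langle\varphi,T^{00}(g^2)\varphi\rangle
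 =\int d\theta\,d\eta\,\Big(\varphi(\theta),\frac{M^2}{2\pi}\,\widetilde{g^2}\big(M(\ch\theta-\ch\eta)\big)\,k(\theta,\eta)\,\varphi(\eta)\Big).
\end{equation}
Of the axioms for a stress-energy tensor in \cite[Definition~3.1]{BCM23}, we retain only the following properties.
\begin{enumerate}[label=(A\arabic*)]
 \item\label{a1} Analyticity: $A$ is meromorphic and has no poles on $\R$.
 \item\label{a2} Normalization and diagonality in mass: $A(0)=1$ and $[A(\zeta),M]=0$.
 \item\label{a3} Hermiticity: $A(\theta)^\dagger=A(-\theta)$ for $\theta\in\R$.
\end{enumerate}
The tensor is \emph{parity-covariant} if, in addition, $A(-\theta)=A(\theta)$. Bound states give rise to poles of $A$ off the real line, which \ref{a1} allows. The scattering function will not enter.

For a continuous scalar function $W$ we put
\begin{equation}\label{eq:Q}
 Q_W(\varphi):=\int d\theta\,d\eta\;W(\ch\theta-\ch\eta)\,\big(\varphi(\theta),k(\theta,\eta)\varphi(\eta)\big).
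\end{equation}
By \ref{a3}, this is real whenever $W$ is real and even. Up to the factor $M^2/2\pi$, the form $Q_1$ is the unsmeared energy density.

\section{QEI at one-particle level}\label{sec:qei}

\begin{thm}\label{thm:main}
Let $T^{00}(g^2)$ be given by \eqref{eq:T}, where $A$ satisfies \ref{a1}--\ref{a3}.
\begin{enumerate}[label=(\alph*)]
 \item\label{item:no} Assume parity covariance, and let a unit vector $u\in\K$ and constants $c>\frac14$, $r>0$ be such that
 \begin{equation}\label{eq:lower}
  |(u,A(\theta)u)|\ge c\,e^{|\theta|}\qquad\text{for }|\theta|\ge r.
 \end{equation}
 Then for each nonzero $g\in\mathcal S_\R(\R)$ there are unit vectors $\varphi_j\in\D$ with $\langle\varphi_j,T^{00}(g^2)\varphi_j\rangle\to-\infty$.
 \item\label{item:yes} Let $0<c\le\frac14$ and $\epsilon,r>0$ be such that
 \begin{equation}\label{eq:upper}
  \|A(\zeta)\|\le c\,e^{|\Re\zeta|}\qquad\text{for }|\Re\zeta|\ge r,\ |\Im\zeta|\le\epsilon.
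 \end{equation}
 Then $\langle\varphi,T^{00}(g^2)\varphi\rangle\ge-c_g\|\varphi\|_2^2$ for all $g\in\mathcal S_\R(\R)$ and $\varphi\in\D$. With a constant $C$ depending only on $A$, one can take
 \begin{equation}\label{eq:cg}
  c_g=\frac{C}{4\pi^2}\,\max_{m\in\mathfrak M}\;m^3\int dp\,(1+|p|)^{11}\,|\tilde g(mp)|^2.
 \end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~5.1]{BCM23} in full. There, part \ref{item:yes} also assumes parity covariance and $c<\frac14$.
\end{rem}

We treat the two parts in turn. For part \ref{item:no}, a second averaging in time replaces the operator $\widetilde{g^2}(M\,\cdot)$ by a nonnegative scalar weight. After that, only the sign of one integrand matters.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:no}]
Suppose, to the contrary, that $T^{00}(g^2)$ is bounded below on the unit vectors of $\D$. Set
\[
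 W(p):=\prod_{m\in\mathfrak M}\widetilde{g^2}(mp)\,\widetilde{g^2}(-mp).
\]
Then $W$ is even and nonnegative, and $W(0)>0$. Each factor is the Fourier transform of a nonnegative Schwartz function. So for every $m$ we can write $W(p)=\frac{m^2}{2\pi}\widetilde{g^2}(mp)\,\tilde\mu_m(p)$, where $\mu_m\ge0$ is a convolution of such functions. With $\varphi_{m,t}(\theta):=e^{-it\ch\theta}E_m\varphi(\theta)$, property \ref{a2} gives
\[
 Q_W(\varphi)=\sum_{m\in\mathfrak M}\int dt\,\mu_m(t)\,\langle\varphi_{m,t},T^{00}(g^2)\varphi_{m,t}\rangle .
\]
Hence $Q_W$ is bounded below on norm-bounded subsets of $\D$.

The function $a(\theta):=(u,A(\theta)u)$ is real, even and continuous, with $a(0)=1$. By \eqref{eq:lower}, it has a constant sign $s$ on $[r,\infty)$. Fix $c'\in(\frac14,c)$ and $\delta>0$ such that $a\le4c'$ on $[-4\delta,4\delta]$. Take a smooth $\chi\ge0$, supported in $[-2\delta,2\delta]$ and equal to $1$ on $[0,\delta]$, and let
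\[
 \psi_j(\theta):=\big(\chi(\theta-j)-s\,\chi(-\theta-j)\big)u .
\]
These vectors are bounded in norm, and
\begin{multline*}
 Q_W(\psi_j)=2\int d\theta\,d\eta\;\chi(\theta-j)\,\chi(\eta-j)\,W(\ch\theta-\ch\eta)\\
 \times\Big[\ch^2\tfrac{\theta+\eta}2\,a(\theta-\eta)-s\ch^2\tfrac{\theta-\eta}2\,a(\theta+\eta)\Big].
\end{multline*}
For large $j$, on the support of the integrand, the bracket is at most
\[
 4c'\ch^2\tfrac{\theta+\eta}2-c\,e^{\theta+\eta}\le-\tfrac12(c-c')\,e^{\theta+\eta}\le-\tfrac12(c-c')\sh\theta\,\sh\eta .
\]
Substituting $x=\ch\theta$, $y=\ch\eta$ and writing $I_j:=[\ch j,\ch(j+\delta)]$, we find
\[
 Q_W(\psi_j)\le-(c-c')\int_{I_j\times I_j}dx\,dy\,W(x-y)
 =-(c-c')\int dp\,\max(|I_j|-|p|,0)\,W(p).
\]
Since $|I_j|\to\infty$, the right-hand side tends to $-\infty$, a contradiction.
\end{proof}

Part \ref{item:yes} rests on the following estimate for the unsmeared energy density. Its constant does not depend on the energy $\nu$ about which the spread of the state is measured.

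\begin{lem}\label{lem:spread}
Suppose that, for some $b,r>0$,
\begin{equation}\label{eq:hyp}
 \|A(\theta)\|+\|A'(\theta)\|\le b\,e^{|\theta|}\quad(\theta\in\R),
 \qquad
 \|A(2\lambda)\|\le\ch^2\lambda\quad(\lambda\ge r).
\end{equation}
Then, with $C=8b(2+e^r)^{11}$, we have for all $\nu\in\R$ and $\psi\in\D$,
\begin{equation}\label{eq:spread}
 Q_1(\psi)\ge-C\int d\theta\,\big(1+|\nu-\ch\theta|\big)^{11}\,\|\psi(\theta)\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Define $\lambda\ge r$ by $e^\lambda=2|\nu|+e^r$, and freeze the kernel at $\pm\lambda$:
\[
 k_\lambda(\theta,\eta):=k(\lambda\sgn\theta,\lambda\sgn\eta).
\]
This kernel is of positive type. Indeed, with $v_\pm:=\int_{\pm\theta>0}d\theta\,\psi(\theta)$, the second bound in \eqref{eq:hyp} gives
\begin{equation}\label{eq:pos}
 \int d\theta\,d\eta\,\big(\psi(\theta),k_\lambda(\theta,\eta)\psi(\eta)\big)
 =\ch^2\lambda\,\big(\|v_+\|^2+\|v_-\|^2\big)+2\Re\big(v_-,A(2\lambda)v_+\big)\ge0 .
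\end{equation}

To estimate $k-k_\lambda$, put $d(\theta):=\big||\theta|-\lambda\big|$ and $w(\theta):=1+|e^{|\theta|}-e^\lambda|$. We have $w=1+y(e^d-1)$, where $y=\min(e^{|\theta|},e^\lambda)$ satisfies $y\ge1$ and $y\ge e^{\lambda-d}$. Therefore
\begin{equation}\label{eq:dw}
 e^{d}\le w,\qquad e^\lambda d\le e^d\,yd\le w^2 .
\end{equation}
By \eqref{eq:k} and the first bound in \eqref{eq:hyp}, both partial derivatives of $k$ have norm at most $be^{|\theta+\eta|+|\theta-\eta|}=be^{2\max(|\theta|,|\eta|)}$. On the segment from $(\theta,\eta)$ to $(\lambda\sgn\theta,\lambda\sgn\eta)$, this is at most $be^{2(\lambda+d(\theta)+d(\eta))}$. The mean value inequality and \eqref{eq:dw} thus yield, for $\theta,\eta\ne0$,
\begin{equation}\label{eq:mvt}
 \|k(\theta,\eta)-k_\lambda(\theta,\eta)\|
 \le b\,e^{2\lambda}w(\theta)^2w(\eta)^2\big(d(\theta)+d(\eta)\big)
 \le2b\,e^\lambda\,w(\theta)^4w(\eta)^4 .
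\end{equation}
The large factor $e^\lambda$ is compensated by the narrowness of $w^{-1}$. Namely, $e^\lambda\le e^{|\theta|}w(\theta)$ by \eqref{eq:dw}, so that
\[
 e^\lambda\int\frac{d\theta}{w(\theta)^3}\le\int\frac{e^{|\theta|}\,d\theta}{w(\theta)^2}
 =2\int_1^\infty\frac{dx}{(1+|x-e^\lambda|)^2}\le4 .
\]
From \eqref{eq:pos}, \eqref{eq:mvt} and the Cauchy--Schwarz inequality we now obtain
\[
 Q_1(\psi)\ge-2b\,e^\lambda\Big(\int d\theta\,w(\theta)^4\|\psi(\theta)\|\Big)^2
 \ge-8b\int d\theta\,w(\theta)^{11}\|\psi(\theta)\|^2 .
\]
Finally, $|e^{|\theta|}-2\ch\theta|\le1$ implies $w(\theta)\le2+e^r+2|\nu-\ch\theta|$, and \eqref{eq:spread} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:yes}]
The first bound in \eqref{eq:hyp} follows from \eqref{eq:upper} and Cauchy's estimate for $|\theta|\ge r+\epsilon$, and from continuity for the remaining $\theta$. The second holds because $ce^{2\lambda}\le\ch^2\lambda$. So Lemma~\ref{lem:spread} applies.

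By Plancherel's formula, for $m>0$ and $x,y\in\R$,
\[
 \widetilde{g^2}\big(m(x-y)\big)=m\int\frac{d\nu}{2\pi}\;\overline{\tilde g\big(m(\nu-x)\big)}\;\tilde g\big(m(\nu-y)\big).
\]
Insert this in \eqref{eq:T} and set $\varphi_\nu(\theta):=M^{3/2}\,\tilde g\big(M(\nu-\ch\theta)\big)\varphi(\theta)$. As $M$ commutes with $k$, and $\varphi$ has compact support, Fubini's theorem and Lemma~\ref{lem:spread} give
\begin{align*}
 \langle\varphi,T^{00}(g^2)\varphi\rangle&=\frac1{4\pi^2}\int d\nu\;Q_1(\varphi_\nu)\\
 &\ge-\frac C{4\pi^2}\int d\theta\int d\nu\,\big(1+|\nu-\ch\theta|\big)^{11}\|\varphi_\nu(\theta)\|^2\\
 &=-\frac C{4\pi^2}\sum_{m\in\mathfrak M}\|E_m\varphi\|_2^2\;m^3\int dp\,(1+|p|)^{11}|\tilde g(mp)|^2 .
\end{align*}
The last expression is at least $-c_g\|\varphi\|_2^2$, with $c_g$ as in \eqref{eq:cg}.
\end{proof}

\begin{rem}\label{rem:real}
The hypothesis \eqref{eq:upper} was used only to verify \eqref{eq:hyp}. The QEI therefore holds whenever $A$ satisfies the two bounds \eqref{eq:hyp} on the real line.
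\end{rem}

\section{QEIs in examples}\label{sec:examples}

The applications in \cite[Sec.~7]{BCM23} carry over unchanged. We add two cases that are not decided by \cite[Theorem~5.1]{BCM23}.

\subsection{Free scalar field}

Let $\K=\mathbb C$ and $A(\theta)=1-\alpha+\alpha\ch\theta$ with $\alpha\in\R$. This describes the canonical stress-energy tensor of the free boson, modified by a multiple of its d'Alembertian. For $|\alpha|>\frac12$, Theorem~\ref{thm:main}\ref{item:no} rules out a QEI. For $|\alpha|\le\frac12$, we have
\[
 |A(2\lambda)|=|1+2\alpha\sh^2\lambda|\le\ch^2\lambda ,
\]
and Remark~\ref{rem:real} applies. So the one-particle QEI holds exactly for $|\alpha|\le\frac12$, including the endpoints.

\subsection{Federbush model}

The stress-energy tensors classified in \cite[Sec.~7.2]{BCM23} include those for which $A$ acts on the $j$-th particle--antiparticle doublet as
\[
 \ch\tfrac\theta2+i\kappa_j\sh\tfrac\theta2\,\operatorname{diag}(1,-1),\qquad\kappa_j\in\R,\quad j=1,2 .
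\]
They break parity unless $\kappa_1=\kappa_2=0$. Since $\|A(\zeta)\|=O(e^{|\Re\zeta|/2})$, Theorem~\ref{thm:main}\ref{item:yes} gives a one-particle QEI for the whole energy density, rather than only for its parity-covariant part.

\section{Conclusion and outlook}\label{sec:conclusion}

The one-particle QEI comes down to the positivity of the block matrix
\[
 \begin{pmatrix}\ch^2\lambda&A(2\lambda)^\dagger\\A(2\lambda)&\ch^2\lambda\end{pmatrix}
\]
for large $\lambda$. This matrix couples left- and right-moving particles of equal energy, and the threshold $\frac14$ is the limit of $e^{-2\lambda}\ch^2\lambda$. Freezing the kernel costs an error of size $e^\lambda$ on a rapidity window of width $e^{-\lambda}$, which is bounded uniformly in the energy. Asking only for a bounded error, instead of a Hilbert--Schmidt one, is what makes a single derivative sufficient and parity unnecessary.

We have not optimized the exponent in \eqref{eq:cg}. The argument is also confined to one-particle states. For higher particle numbers the form factors have kinematic poles, and the derivative bound behind \eqref{eq:mvt} would need a replacement.

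\end{document}
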